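\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\bm{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Eigenvector localization in hypergraphs: the boundary between pair-wise and higher-order dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localized Laplacian eigenvectors single out the nodes that control many dynamical processes on a network. Simulations of a ring with random pair-wise links and random triples suggested that the roles of the two kinds of links change when their relative strength $\gamma$ crosses $1$. We determine these roles analytically in both tails of the spectrum. Write an energy as $E=2+bt+4at^4$, where $b$ and $a$ are the mean numbers of random pairs and triples at a node. We prove that the eigenvectors beyond $E$ have average pair-wise and higher-order degrees $2+bt$ and $4at^4$, up to explicit errors. The boundary between the two kinds of dominance is therefore the curve $\gamma=\frac32(1+t+t^2+t^3)$. On $N$ nodes, the top eigenvector has a diverging pair-wise degree for every fixed $\gamma>0$, but pair-wise links take it over only at $\gamma\simeq\frac32[\log N/(2a\log\log N)]^{3/4}$. We also prove localization itself. At fixed densities and for any $0<\alpha<1$, each of the top $N^{1-\alpha+o(1)}$ eigenvectors concentrates on at most $1/\alpha$ nodes, and almost all of them concentrate on a single node.
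\end{abstract}

\maketitle

\section{Introduction}

Networks describe complex systems through their constituents and the links between them. In many social and biological systems an interaction involves more than two constituents, and hypergraphs are then the natural description \cite{Battiston}. Carletti and co-workers introduced a hypergraph Laplacian that weights each hyperedge by its size, and used it to study random walks and coupled dynamical systems \cite{Carletti1,Carletti2}.

The eigenvectors of network matrices matter for dynamics as much as the eigenvalues do. Their localization affects epidemic outbreaks \cite{Goltsev} and Turing patterns \cite{Nakao}. For Laplacians it has been studied on small-world lattices \cite{Monasson}, and related to the node degrees by numerical and perturbative methods \cite{McGraw,Hata}.

Rigorous results are available for networks with one kind of link. For the adjacency matrix of Erd\H{o}s--R\'enyi graphs with mean degree between about $\sqrt{\log N}$ and $\log N$, Alt, Ducatez and Knowles proved localization of the top $N^{\mu}$ eigenvectors for $\mu<1/24$ \cite{ADK}. At constant mean degree, Hiesmayr and McKenzie proved it for the top $(\log N)^{o(1)}$ eigenvectors \cite{HM}. Inhomogeneous graphs are treated in Ref.~\cite{BK}. For Laplacians, Rivier proved localization at the spectral edge of Erd\H{o}s--R\'enyi graphs \cite{Rivier}, and Campbell, Luh and O'Rourke showed that the extreme eigenvalues of dense random Laplacians follow the extreme degrees \cite{CLO}.

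The competition between two kinds of links was raised by Mishra and Jalan \cite{MJ}. They added random pairs and triples to a ring and measured their relative strength by a parameter $\gamma$. From simulations with $N=2000$ nodes they concluded that pair-wise links do not affect localization for $\gamma\le1$. For $\gamma>1$ they found that pair-wise links govern the small eigenvalues, while triples continue to govern the large ones. We know of no analytical treatment of this competition.

Here we compute the share of each kind of link as a function of $\gamma$ and of the position in the spectrum (Result~1). The threshold turns out to be a curve that depends on the energy, and $\gamma=1$ has no special role. We then locate the value of $\gamma$ at which triples lose control of the top eigenvector (Result~2). Finally, we prove that the top $N^{1-\alpha+o(1)}$ eigenvectors are localized for every $\alpha\in(0,1)$, at constant mean degree (Result~3). This range of eigenvectors is much wider than those obtained for adjacency matrices in Refs.~\cite{ADK,HM}.

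Sec.~\ref{s:L} defines the Laplacian and Sec.~\ref{s:model} the random hypergraph. Sec.~\ref{s:methods} introduces the observables and the probabilistic tools. Sec.~\ref{s:results} gives the results with their proofs, and Sec.~\ref{s:concl} closes with open questions.

\section{Laplacian Matrix}\label{s:L}

We consider hypergraphs on the nodes $1,\dots,N$ whose links $e$ are pairs or triples. The nodes of a link are called its ends. Following Refs.~\cite{Carletti1,Carletti2,MJ}, set $K_{uu}=0$ and
\begin{equation}
K_{uv}=\sum_{e\supset\{u,v\}}(|e|-1)\quad(u\ne v),\qquad k_u=\sum_vK_{uv},\qquad L=D-K,
\end{equation}
where $D=\mathrm{diag}(k_u)$. A pair adds $1$ to the degree $k_u$ of each of its ends, and a triple adds $4$. The matrix $L$ is positive semi-definite and annihilates the constant vector $\one$. Since $2|x_ux_v|\le x_u^2+x_v^2$,
\begin{equation}\label{e:crude}
|\bm x^TK\bm x|\le\sum_uk_ux_u^2 .
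\end{equation}
In particular, a principal submatrix of $L$ on nodes of degree at most $k$ has norm at most $2k$. The distance $d(u,v)$ is the least number of links on a path from $u$ to $v$.

\section{Model}\label{s:model}

Start from a ring in which each node is linked to its two neighbors. Add uniformly random pairs and triples, whose numbers are independent Poisson variables with means $M^p$ and $M^h$. A repeated link counts with its multiplicity. Ref.~\cite{MJ} fixes the two numbers and forbids repetitions, and we will show that Result~3 holds in that version too. Put
\begin{equation}
b=\frac{2M^p}{N},\qquad a=\frac{3M^h}{N},\qquad \gamma=\frac{M^p}{4M^h}=\frac{3b}{8a}.
\end{equation}
The numbers $p_u$ and $h_u$ of random pairs and triples through $u$ are independent Poisson variables with means $b$ and $a$. The degree is $k_u=2+p_u+4h_u$. Its pair-wise part $2+p_u$ has mean $\bar k^p=2+b$, its higher-order part $4h_u$ has mean $\bar k^h=4a$, and $\bar k=\bar k^p+\bar k^h$.

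The densities $a,b>0$ may depend on $N$. We fix $c_0\in(0,1)$ and assume that $c_0\le a+b\le\log^2N$ and that $N$ is large. Positive constants $c,C$ depend only on $c_0$ unless stated otherwise, and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Methods}\label{s:methods}

For a normalized eigenvector $\bm x$ we use the inverse participation ratio and the two degree expectation values \cite{McGraw,MJ},
\begin{equation}
Y=\sum_ux_u^4,\qquad \hat k^p=\sum_ux_u^2(2+p_u),\qquad \hat k^h=\sum_ux_u^2\,4h_u .
\end{equation}
Take an energy $E>2$ with $E\neq\bar k$, and let $\sigma$ be the sign of $E-\bar k$. The tail $\cT_E$ consists of the nonconstant members of an orthonormal eigenbasis whose eigenvalues satisfy $\sigma(\lambda-E)\ge0$. As in Ref.~\cite{MJ}, we pool eigenvectors from different realizations. With infinitely many realizations, the pooled average of an observable $O$ is
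\begin{equation}
\langle O\rangle_E=\frac{\Ex\sum_{\bm x\in\cT_E}O(\bm x)}{\Ex|\cT_E|}.
\end{equation}

Define $t>0$, $\theta=\log t$ and the rate $I$ by
\begin{equation}\label{e:t}
E=2+bt+4at^4,\qquad I=b\,\varphi(t)+a\,\varphi(t^4),\qquad\varphi(y)=y\log y-y+1 .
\end{equation}
Then $\theta$ has sign $\sigma$, and $dI/dE=\theta$. Let $\Ex_t$ refer to independent Poisson variables $p,h$ with means $bt$ and $at^4$, and let $k=2+p+4h$. Comparing the Poisson weights gives Cram\'er's change of measure \cite{DZ},
\begin{equation}\label{e:tilt}
\Ex f(p_u,h_u)=e^{-I}\,\Ex_t\big[e^{-\theta(k-E)}f(p,h)\big].
\end{equation}

We always take $t\ge c_0$ and $I_0\le I\le2\log N$, where $I_0$ is a large constant. A second large constant $t_1$, chosen before all the others, separates two regimes. In each we define an error scale $\Xi$ and record some direct consequences of Eq.~\eqref{e:t}.
\begin{itemize}
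\item \emph{Far regime}, $t\ge t_1$. Put $\Xi=\log E$. Here $E\ge c_0t$, $E\ge2\bar k$ and $\theta E/3\le(\theta-1)(E-2)\le I\le\theta E$.
\item \emph{Near regime}, $c_0\le t<t_1$. Put $\Xi=\sqrt I$. Here $E\asymp\bar k$, $|E-\bar k|\asymp|\theta|\bar k$ and $I\asymp\theta^2\bar k$.
\end{itemize}
In both regimes, taking $I_0$ large makes $E$ and $\Xi$ large and $\Xi/I$ small.

We use three tools. The first is the Mecke formula \cite{LP}. The expected number of $m$-tuples of distinct random links with a given property is a sum over all $m$-tuples of pairs and triples. Each term is the product of their mean multiplicities, times the probability that the property holds once these links are added to an independent sample.

The second is an exponential moment bound. For a set $S$ of nodes and $z\ge0$,
\begin{equation}\label{e:mgf}
\log\Ex\exp\Big(z\sum_{u\in S}k_u\Big)\le|S|\big(2z+be^{z}+ae^{4z}\big)+|S|^2\bar k\,e^{12z}/N .
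\end{equation}
The last term covers the links with at least two ends in $S$. Their mean number is at most $|S|^2\bar k/N$, and each adds at most $12$ to the sum.

The third is Theorem~2.1 of Le, Levina and Vershynin \cite{LLV}. Let $A$ be the adjacency matrix of an Erd\H{o}s--R\'enyi graph with edge probability $d/N$, and let $r\ge1$. With probability at least $1-N^{-r}$ the following holds. If the edges at any set of at most $10N/d$ nodes are deleted, leaving a matrix $A'$ with maximal degree $d'$, then $\|A'-\Ex A\|\le Cr^{3/2}(\sqrt d+\sqrt{d'})$. We need it in the following form.

\medskip\noindent\textbf{Lemma 1.} \emph{With probability at least $1-N^{-20}$, all entries of $K$ are at most an absolute constant $K_0$. Further, let $\Lambda\ge C\bar k$, let $Z=\{u:k_u>\Lambda\}$, and let $K'$ be $K$ with the rows and columns in $Z$ set to zero. With probability at least $1-N^{-9}$, there is $\chi\in[0,2\bar k]$ such that $\|K'-\chi\one\one^T/N\|\le C\sqrt\Lambda$.}

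\medskip\noindent\emph{Proof.} Order each triple at random and split it into its three sides. Then $K=K^{\rm ring}+A_0+2(A_1+A_2+A_3)$, where each $A_i$ has independent Poisson entries above the diagonal, with a common mean at most $2\bar k/N$. Truncating the entries at $1$ gives an Erd\H{o}s--R\'enyi matrix $\bar A_i$.

If a row of $A_i-\bar A_i$ sums to $22$ or more, then some $j\le22$ entries in that row of $A_i$ sum to at least $j+22$. The probability that this happens in some row is at most $\sum_jN^{1+j}(2j\bar k/N)^{j+22}=N^{-21+o(1)}$. Otherwise $\|A_i-\bar A_i\|\le22$ and the entries of $K$ are bounded.

Next let $n=\lceil N/\bar k\rceil$. Eq.~\eqref{e:mgf} with $z=1$ gives $\Pb(|Z|\ge n)\le(e\bar k)^ne^{-n\Lambda+Cn\bar k}\le e^{-n}$. Apply the quoted theorem to each $\bar A_i$ with the set $Z$ and $r=10$, and add the four bounds. The ring contributes at most $2$ to the norm. \hfill$\square$

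\section{Results}\label{s:results}

We begin with the correlation between degrees and eigenvalues. The next lemma compares $L$ with a diagonal matrix that is close to $D$ wherever it matters for the tail $\cT_E$.

\medskip\noindent\textbf{Lemma 2.} \emph{There are a number $\rho>0$ with $|\theta|\rho\le C\Xi$, random numbers $\tilde k_u$ with $|\tilde k_u|\le CEk_u$, and a random division of the nodes into good and bad ones, such that:}
\begin{enumerate}
\item[(a)] \emph{$\sigma\,\bm x^TL\bm x\le\sigma\sum_u\tilde k_ux_u^2$ for all $\bm x\perp\one$.}
\item[(b)] \emph{A good node has $\sigma(\tilde k_u-k_u)\le\rho$, or else (in the far regime only) $k_u\le E/8$ and $\tilde k_u\le3E/8$.}
\item[(c)] \emph{Each node is bad with probability at most $e^{-4I}E^{-6}$.}
\item[(d)] \emph{$\Pb\big(\sigma(k_u-E)\ge\rho\big)\ge e^{-I-C\Xi}$ and $\Ex|\cT_E|\ge Ne^{-I-C\Xi}$.}
\end{enumerate}

\noindent\emph{Proof in the far regime.} Let $U=\{u:k_u>E/8\}$ and $\kappa_u=\sum_{v\in U}K_{uv}$. Put $m=300$, $n_0=K_0(2m+2)$, $\tau=E/(8n_0)$ and $\rho=81n_0$. Call $u$ good if $\kappa_u\le n_0$ and $k_u\le10E$.

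We use a weighted form of Eq.~\eqref{e:crude}, in the spirit of Merris's eigenvalue bound \cite{Merris}. Estimate $2|x_ux_v|\le x_u^2/\tau+\tau x_v^2$ when $u\in U$ and $v\notin U$, and $2|x_ux_v|\le x_u^2+x_v^2$ for the other pairs. This gives (a) and (b) with
\begin{equation}
\tilde k_u=k_u+k_u/\tau+\kappa_u\quad(u\in U),\qquad\tilde k_u=2k_u+\tau\kappa_u\quad(u\notin U).
\end{equation}

Suppose that $\kappa_u>n_0$ and that the entries of $K$ are at most $K_0$. Then there are $m$ distinct random links through $u$ that lead to $m$ distinct nodes of $U$. Adding $m$ links raises a degree by at most $4m$. By the Mecke formula and Eq.~\eqref{e:mgf} with $z=\theta/2$, the probability of such links is at most
\[
(b+2a)^m\exp\Big\{-m\Big[\frac\theta2\Big(\frac E8-4m\Big)-\theta-\frac E{\sqrt t}\Big]+1\Big\}\le e^{-m\theta E/30}\le e^{-10I}.
\]
Here we used that $t_1$ is large, that $b+2a\le E$, and that $t\le C\log N$. Also $N^{-20}\le e^{-10I}$, and Eq.~\eqref{e:tilt} gives $\Pb(k_u>10E)\le e^{-I-9\theta E}\le e^{-10I}$. Since $E\le I$, (c) follows.

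For (d), take $p=\lfloor bt\rfloor$ and $h=\lfloor at^4\rfloor$, and add $\lceil\rho\rceil+5$ to the one with the larger mean. This point has $\rho\le k-E\le C$ and tilted probability at least $c/E$. Eq.~\eqref{e:tilt} now gives the first bound. Let $S$ be the set of good nodes with $\sigma(k_u-E)\ge\rho$. By (c), $\Ex|S|\ge Ne^{-I-C\Xi}$. The rows of $K$ restricted to $S$ sum to at most $n_0$, so the principal submatrix of $L$ on $S$ has all its eigenvalues at least $E$. By interlacing, $|\cT_E|\ge|S|$.

\medskip\noindent\emph{Proof in the near regime.} Use Lemma~1 with $\Lambda$ a large multiple of $\bar k$, and let $\rho=C\sqrt\Lambda\ge1$ be its norm bound. If that bound fails, call all nodes bad. Otherwise the bad nodes are those in $Z$ and their neighbors. Put $\tilde k_u=k_u+\sigma\rho$ for good nodes and $\tilde k_u=k_u+\sigma(\rho+k_u)$ for bad nodes. The matrix $K-K'$ involves only bad nodes and obeys the analogue of Eq.~\eqref{e:crude} on them. This proves (a) and (b).

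A node $v$ has at most $k_v$ neighbors. By rotation invariance, the probability of being bad is at most
\[
N^{-9}+\Ex\big[(1+k_v)1_{\{k_v>\Lambda\}}\big]\le N^{-9}+\Ex\,e^{2k_v-\Lambda}\le N^{-9}+e^{C\bar k-\Lambda}.
\]
This gives (c), because $I\le2\log N$ and $I,E\le C\bar k$.

Under $\Ex_t$ the variable $k$ has mean $E$ and variance $\asymp\bar k$, which is large. By the Berry--Esseen theorem, $\rho\le\sigma(k-E)\le2\rho$ has tilted probability at least $c$. Eq.~\eqref{e:tilt} gives the first bound in (d), and again $\Ex|S|\ge Ne^{-I-C\Xi}$. Every unit vector $\bm x\perp\one$ supported on $S$ has $\sigma(\bm x^TL\bm x-E)\ge0$, so $|\cT_E|\ge|S|-1$ by the min-max principle. If $S=\{u\}$, the test vector $\bm e_u-\one/N$ has Rayleigh quotient $k_uN/(N-1)$, so $|\cT_E|\ge1$. In all cases $|\cT_E|\ge|S|/2$. \hfill$\square$

\medskip
We can now determine which links make up the degree seen by an eigenvector.

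\medskip\noindent\textbf{Result 1.} \emph{Let $t\ge c_0$ and $I_0\le I\le2\log N$. Then}
\begin{equation}\label{e:main}
\Big\langle\sum_ux_u^2|p_u-bt|\Big\rangle_E\le C\big(\sqrt{bt\,\Xi}+\Xi\big),\qquad
\Big\langle\sum_ux_u^2|h_u-at^4|\Big\rangle_E\le C\big(\sqrt{at^4\,\Xi}+\Xi\big).
\end{equation}
\emph{Consequently, with $\gamma_c(t)=\frac32(1+t+t^2+t^3)$,}
\begin{equation}\label{e:share}
\frac{\langle\hat k^p\rangle_E-\bar k^p}{E-\bar k}=\frac{\gamma}{\gamma+\gamma_c(t)}+O(I^{-1/4}),\qquad
\frac{\langle\hat k^h\rangle_E-\bar k^h}{E-\bar k}=\frac{\gamma_c(t)}{\gamma+\gamma_c(t)}+O(I^{-1/4}).
\end{equation}

\noindent\emph{Proof.} Let $X_u=|p_u-\mu|$ with $\mu=bt$, or $X_u=|h_u-\mu|$ with $\mu=at^4$. With a large constant $C_1$, put
\[
z=\min\{1,\sqrt{\Xi/\mu}\},\qquad\Delta=C_1\Xi/z,\qquad T_u=|\theta|\,\sigma(\tilde k_u-E)+z(X_u-\Delta).
\]
By Lemma~2(a), every $\bm x\in\cT_E$ satisfies $\sum_ux_u^2\,\sigma(\tilde k_u-E)\ge0$. Hence
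\begin{equation}\label{e:each}
z\Big(\sum_ux_u^2X_u-\Delta\Big)\le\sum_ux_u^2T_u .
\end{equation}
Orthonormality gives $\sum_{\bm x\in\cT_E}x_u^2\le1$. The sum of Eq.~\eqref{e:each} over $\cT_E$ is therefore at most $\sum_u\max(T_u,0)$, and it remains to estimate one node at a time.

A good node of the second kind in Lemma~2(b) has $X_u\le E$ and $\theta\ge2$, so $T_u<0$. A good node of the first kind has $T_u\le\theta(k_u-E)+C\Xi+z(X_u-\Delta)$. For $z\le1$, the Poisson generating function gives $\Ex_te^{zX}\le2e^{\mu z^2}\le2e^\Xi$. By Eq.~\eqref{e:tilt},
\begin{equation}\label{e:good}
\Ex\big[e^{T_u};\ u\text{ good},\ T_u>0\big]\le2e^{-I-(C_1-C)\Xi}.
\end{equation}
Finally, $\Ex\max(T_u,0)^2\le CE^6$. By the Cauchy--Schwarz inequality and Lemma~2(c), a bad node contributes at most $Ce^{-2I}$ in expectation. Using $y\le e^y$, we obtain
\[
z\Big(\Big\langle\sum_ux_u^2X_u\Big\rangle_E-\Delta\Big)\,\Ex|\cT_E|\le N\big[2e^{-I-(C_1-C)\Xi}+Ce^{-2I}\big].
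\]
By Lemma~2(d), the right side is at most $\Ex|\cT_E|$ when $C_1$ and $I_0$ are large. The pooled average is thus at most $\Delta+1/z$, which is Eq.~\eqref{e:main}.

Both bounds in Eq.~\eqref{e:main} are at most $C\sqrt{E\,\Xi}$, and this is at most $C|E-\bar k|I^{-1/4}$ in either regime. Moreover, $E-\bar k=b(t-1)+4a(t^4-1)$, and the ratio of the first term to the second is $\gamma/\gamma_c(t)$. This proves Eq.~\eqref{e:share}. \hfill$\square$

\medskip
Ref.~\cite{MJ} attributes localization to the kind of link whose degree deviates more from its mean. Eq.~\eqref{e:share} settles this comparison wherever $I\gg1$. That condition always holds far enough in the upper tail. In the lower tail it requires $a+b\gg1$.

\paragraph*{{\bf For $\gamma\le3/2$:}} Since $\gamma_c(t)>3/2$ for all $t>0$, triples have the larger limiting share in both tails. Pair-wise links are nevertheless felt. Fix any $a,b>0$ and let $E\to\infty$ with $I\le2\log N$. Then Eq.~\eqref{e:main} gives
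\begin{equation}\label{e:quarter}
\langle\hat k^h\rangle_E\sim E,\qquad\langle\hat k^p\rangle_E\sim b\,(E/4a)^{1/4}.
\end{equation}
Thus the pair-wise degree does not stay near its mean, even for $\gamma\le1$. It grows as the fourth root of the energy, which is slow enough to look flat over a short range.

\paragraph*{{\bf For $\gamma>3/2$:}} The equation $\gamma_c(t)=\gamma$ has exactly one root. Pair-wise links dominate below the corresponding energy, and triples dominate above it. The root lies in the lower tail for $\gamma<6$ and in the upper tail for $\gamma>6$. At $\gamma=3/2$ the two random parts of the degree have equal means, and at $\gamma=6$ they have equal variances. For large $\gamma$, the crossover energy eventually passes the largest eigenvalue. To see when, put
\[
\ell=\frac{\log N}{\log\log N}.
\]

\medskip\noindent\textbf{Result 2.} \emph{Fix $a>0$, let $b=o(\log N)$, and let $t_N>1$ solve $I=\log N$. With probability tending to one, every normalized eigenvector of the largest eigenvalue satisfies both bounds in Eq.~\eqref{e:main} without the average, with $t=t_N$ and $\Xi=\log\log N$. In particular, the following limits hold in probability.}
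\begin{enumerate}
\item[(i)] \emph{For fixed $\gamma>0$, $\hat k^h\sim4\ell$ and $\hat k^p\sim b(\ell/a)^{1/4}$.}
\item[(ii)] \emph{If $\gamma\sim\frac32(1-f)f^{-1/4}(\ell/a)^{3/4}$ with fixed $f\in(0,1)$, then $\hat k^h\sim4f\ell$ and $\hat k^p\sim4(1-f)\ell$.}
\end{enumerate}
\emph{The two kinds of links contribute equally at $\gamma\sim\frac32(\ell/2a)^{3/4}$.}

\medskip\noindent\emph{Proof.} Choose $E>\bar k$ with $I=\log N-C_2\log\log N$, where $C_2$ is large. Since $a+b=o(\log N)$, we have $t\to\infty$. We are thus in the far regime, with $\Xi\asymp\log\log N$.

Let $\mathcal N$ count the nodes with $k_u\ge E$. Lemma~2(d) gives $\Ex\mathcal N\ge Ne^{-I-C\Xi}$. The Poisson Poincar\'e inequality \cite{LP} bounds the variance by the sum, over all possible links, of the mean multiplicity times the mean squared effect of adding that link. It yields
\[
\mathrm{Var}\,\mathcal N\le3N(a+b)\,\Pb(k_u\ge E-4)\le3N\bar k\,e^{-I+4\theta}.
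\]
Hence $\mathrm{Var}\,\mathcal N/(\Ex\mathcal N)^2\le(\log N)^{C-C_2}\to0$. With probability tending to one, the largest eigenvalue is at least $\max_uk_u\ge E$.

Now take $C_1$ large compared with $C_2$. By Eq.~\eqref{e:good} and Lemma~2(c), the probability that some $T_u$ is positive tends to zero. Eq.~\eqref{e:each} then gives $\sum_ux_u^2X_u\le\Delta$. Let $E_N$ be the energy belonging to $t_N$. Since $dI/dE\ge1$ here, replacing $t$ by $t_N$ changes $bt$ and $4at^4$ by at most $E_N-E\le C_2\log\log N$. This proves the first claim.

In cases (i) and (ii), $b=O(\ell^{3/4})$. Eq.~\eqref{e:t} and $E_N\log t_N\sim\log N$ then give $t_N\asymp\ell^{1/4}$ and $E_N\sim4\ell$. Solving $bt_N+4at_N^4\sim4\ell$ gives $at_N^4\sim\ell$ in case (i) and $at_N^4\sim f\ell$ in case (ii). \hfill$\square$

\medskip
So far we have identified the kind of node that carries an eigenvector. We now look at the individual components and ask how many nodes are involved. From here on $a,b>0$, $\alpha\in(0,1)$ and $\epsilon>0$ are fixed, constants may depend on them, and $N$ is even.

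\medskip\noindent\textbf{Result 3.} \emph{With probability tending to one, the following statements hold.}
\begin{enumerate}
\item[(i)] \emph{There are $N^{1-\alpha+o(1)}$ eigenvalues $\lambda\ge4\alpha\ell$.}
\item[(ii)] \emph{Every normalized eigenvector with $\lambda\ge4\alpha\ell$ has weight at least $1-C/\ell$ on some set of at most $\lfloor1/\alpha\rfloor$ nodes. It also has a set $S$ of at most $C$ nodes such that}
\begin{equation}\label{e:decay}
\sum_{u:\,d(u,S)\ge j}x_u^2\le(C/\ell)^j+N^{-10}\qquad(j\ge1).
\end{equation}
\item[(iii)] \emph{In any orthonormal eigenbasis, all but at most $N^{1-2\alpha+\epsilon}$ of these eigenvectors have $Y\ge1-C/\ell$. If $\alpha>1/2$, all of them do.}
\end{enumerate}

The difficulty is that many nodes share the same degree, so an eigenvector could spread over distant nodes. As in Ref.~\cite{ADK}, we exclude this by anticoncentration at successive distances from a high-degree node. The use of Sperner's lemma for discrete disorder is due to Bourgain and Kenig \cite{BourgainKenig}, and the comparison of spectra in disjoint regions to von Dreifus and Klein \cite{vDK}. Our source of randomness is specific to the ring: we let the ends of links slide between two adjacent nodes.

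\medskip\noindent\emph{Step 1: coarse graining.} Cut the ring into blocks $\{2i-1,2i\}$. The degree of a block is the sum of its two node degrees. Let $\cG$ be the bipartite multigraph whose vertices are the blocks and the links, omitting the ring links inside blocks. Each end of a link gives one edge, from that link to the block containing the end. Distances between blocks are counted in links. The cycle rank of a connected graph is the number of edges, minus the number of vertices, plus one.

For fixed $n$ and $\beta>0$, and any fixed constant in $O(\ell)$, we claim that
\begin{align}
\Ex\,\#\{\text{connected subgraphs of $\cG$ with $O(\ell)$ vertices and cycle rank $n$}\}&\le N^{1-n+o(1)},\label{e:cyc}\\
\Ex\,\#\{\text{sets of $n$ nodes of degree $\ge4\beta\ell$ within block distance $O(\ell)$}\}&\le N^{1-n\beta+o(1)}.\label{e:hubs}
\end{align}
The subgraphs in Eq.~\eqref{e:cyc} have $e^{O(\ell)}=N^{o(1)}$ possible shapes, each a tree with $n$ extra edges. Let a shape consist of $n_1$ maximal ring segments and $n_2$ random links, with $n_3$ edges between the two. Then $n=n_3-n_1-n_2+1$. Each segment has at most $N$ placements, and the mean number of random links with $j$ ends in prescribed blocks is $O(N^{1-j})$. A shape therefore occurs at most $e^{O(\ell)}N^{n_1+n_2-n_3}$ times on average, which proves Eq.~\eqref{e:cyc}.

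For Eq.~\eqref{e:hubs}, join the blocks of the $n$ nodes by a minimal tree, and count such trees in the same way. The tree has at most $n$ links at each block. By the Mecke formula and Eq.~\eqref{e:mgf} with $e^z=\ell^{1/4}$, the degree conditions cost a further factor $e^{-n\beta\ell\log\ell+O(\ell)}=N^{-n\beta+o(1)}$.

\medskip\noindent\emph{Step 2: typical geometry.} Put
\[
q=1-e^{-b},\quad\nu=48/q,\quad J=\lceil\nu\ell\rceil,\quad R=20J,\quad m=\lceil\alpha\ell/10\rceil,\quad n_*=\lceil64/\alpha\rceil .
\]
Call a block heavy, and a node a hub, if its degree is at least $\alpha\ell/2$. For a node $y$, let $B_1(y),\dots,B_J(y)$ be the successive blocks met on leaving the block of $y$ along the ring through $y$. With probability $1-O(N^{-2})$:
\begin{enumerate}
\item[(A)] Block degrees are at most $C\ell$. Every ball of $\cG$ of radius $3n_*R$ has cycle rank at most $3$ and contains at most $n_*$ heavy blocks.
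\item[(B)] Any $J+1$ consecutive blocks have total degree at most $(\alpha/16)\log N$.
\item[(C)] Suppose that $m$ distinct random links join a hub to nodes $y_1,\dots,y_m$, and that the $mJ$ blocks $B_j(y_i)$ are distinct. Then at least $qmJ/2$ of these blocks contain an end of a random pair.
\end{enumerate}
Property (A) follows from Eqs.~\eqref{e:cyc} and \eqref{e:hubs}. Indeed, a ball of cycle rank at least $4$ contains a connected subgraph of rank $4$ with $O(\ell)$ vertices, and a heavy block contains a node of degree at least $\alpha\ell/4$. Property (B) follows from Eq.~\eqref{e:mgf} with a large constant $z$, since $J=o(\log N)$. For (C), mark one end of each random pair at random. Blocks contain a marked end independently, each with probability $q$. By the Mecke formula and the Chernoff bound, (C) fails with probability at most $N(b+2a)^me^{-qmJ/8}\le e^{-c\ell^2}$.

Condition on $\cG$ and on the exact ends of all links that meet a heavy block. This determines the hubs and whether (A)--(C) hold, and we assume that they do. Every remaining end lies at either node of its block with probability $1/2$, independently of the others. The only exception occurs when two ends of one link share a block, in which case they occupy both nodes.

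Group the heavy blocks into clusters by joining those at distance at most $2R$. By (A), a cluster $\cC$ has at most $n_*$ blocks. Let $V_\cC$ be the set of nodes in blocks within distance $R$ of $\cC$, and let $L_\cC$ be the principal submatrix of $L$ on $V_\cC$. The sets $V_\cC$ are disjoint, and $L_\cC$ depends only on the ends that lie in $V_\cC$. The matrices $L_\cC$ are therefore conditionally independent.

Restrict $\cG$ to the blocks of $V_\cC$ and their links, and delete the heavy blocks. Call a resulting component clean if it is a tree and was attached to the heavy blocks by exactly one edge. For each component, add its cycle rank to its number of attaching edges and subtract one. These numbers sum to the cycle rank before the deletion, plus $|\cC|-1$, and so to at most $n_*+2$. It follows that at most $2n_*+4$ attaching edges lead to components that are not clean.

A hub lies in at least $(\alpha\ell/2-2)/4$ random links, so we can choose $m$ of them that lead to clean components. Choose a second end $y_i$ in each. The blocks $B_j(y_i)$ belong to the $i$th component, since a heavy block among them would give a second attachment. In particular they are all distinct, and (C) applies.

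\medskip\noindent\emph{Step 3: one branch.} Fix $\omega\in[3\alpha\ell,C\ell]$. Let $H$ be the set of hubs in $V_\cC$, and let $W=V_\cC\setminus H$. Then $\|L_{WW}\|\le\alpha\ell\le\omega/3$. Eliminating $W$ gives the matrix
\begin{equation}
F(\omega)=L_{HH}+L_{HW}(\omega-L_{WW})^{-1}L_{WH}.
\end{equation}
A clean component attached at a hub $u$ contributes only a term $\Sigma$ to the diagonal entry $F_{uu}$. Consider one of the chosen components, with chosen end $y$. It contains the ring path $v_1=y,v_2,\dots,v_{2J+1}$, where $B_j(y)=\{v_{2j},v_{2j+1}\}$.

In each block $B_j(y)$ that contains an end of a random pair, select one such end. Put $\xi_j=1$ if it lies at $v_{2j}$ and $\xi_j=0$ otherwise. Do this in all the chosen components, and condition on all unselected ends. The $\xi$'s are independent fair coins, and we call $j$ the level of the coin.

Because the component is a tree, removing the path leaves pieces that each hang from one path node by one link. A coin moves its piece between $v_{2j}$ and $v_{2j+1}$, without changing the piece itself. Eliminating the pieces gives
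\begin{equation}
\Sigma=\Sigma_0+\Gamma g_1,\qquad g_i=\frac1{d_i-g_{i+1}},\qquad g_{2J+2}=0 .
\end{equation}
Here $d_i$ is $\omega-k_{v_i}$ minus one term for each piece at $v_i$, and each such term lies in $[0,12/\omega]$. The numbers $\Sigma_0$ and $\Gamma=(K_{uy}+O(1/\ell))^2\in[1/2,5]$ do not depend on the coins. They account for the third node of the attaching link when that link is a triple. Changing $\xi_j$ from $0$ to $1$ lowers $d_{2j}$ and raises $d_{2j+1}$ by the same amount $r_j\in[1,2]$.

Since $k_{v_i}\le\omega/6$, backward induction gives $\omega-3k_{v_i}\le d_i-g_{i+1}\le\omega$. Hence $\omega^{-1}\le g_i\le\omega^{-1}\min\{2,e^{6k_{v_i}/\omega}\}$. For two coin sequences $\xi$ and $\xi'$, property (B) yields
\[
\omega^{-2i}\le\prod_{l\le i}g_lg_l'\le\omega^{-2i}(\log N)^{1/4}\le\omega^{-2i+1/2}.
\]
Iterating $g_i-g_i'=g_ig_i'(d_i'-d_i+g_{i+1}-g_{i+1}')$ gives
\[
g_1-g_1'=\sum_i(d_i'-d_i)\prod_{l\le i}g_lg_l' .
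\]
Suppose that the sequences first differ at level $j$, with $\xi_j=1$ and $\xi_j'=0$. The first nonzero term has $i=2j$ and coefficient $r_j$. All later coefficients are at most $2$ in modulus, and each later product gains a factor at most $4/\omega^2$. Therefore
\begin{equation}\label{e:lex}
\omega^{-4j-1}\le\Sigma(\xi)-\Sigma(\xi')\le\omega^{-4j+1}.
\end{equation}

\medskip\noindent\emph{Step 4: absence of resonances.} Let $\Phi_u$ be the sum of the terms $\Sigma$ over the $m$ chosen components of the hub $u$. Let $m_j\le m$ be the number of their coins at level $j$, and let $\mathcal I$ be an interval of length at most $\omega^{-4J-2}$.

Fix the coins at levels below $j$. Consider the level-$j$ vectors in $\{0,1\}^{m_j}$ that can be completed so that $\Phi_u\in\mathcal I$. No two of them are comparable in the coordinatewise order. Otherwise, by Eq.~\eqref{e:lex}, the two completions would differ by at least $\omega^{-4j-1}-m\,\omega^{-4j-3}>|\mathcal I|$. By Sperner's lemma, such a family has at most $\binom{m_j}{\lfloor m_j/2\rfloor}$ members, so its probability is at most $m_j^{-1/2}$ when $m_j\geq1$.

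By (C), at least $qJ/4$ levels have $m_j\ge qm/4$. Revealing the levels in order, we obtain
\begin{equation}\label{e:anti}
\Pb(\Phi_u\in\mathcal I)\le(qm/4)^{-qJ/8}=N^{-6+o(1)}.
\end{equation}
Since $\omega^{-4J-2}=N^{-4\nu+o(1)}$, this applies to all intervals of length $O(\eta)$, where $\eta=N^{-5\nu}$.

If $L_\cC$ has an eigenvalue $\lambda$ with $|\lambda-\omega|\le\eta$, then $\lambda$ is an eigenvalue of $F(\lambda)$. We have $\|F(\lambda)-F(\omega)\|\le C\eta$, because $\|L_{HW}\|\le C\ell$. So $F(\omega)$ has an eigenvalue at distance less than $\eta'=C\eta$ from $\omega$. Now $F(\omega)=F_0+\mathrm{diag}(\Phi_u)$, with $F_0$ fixed and the $\Phi_u$ independent.

We follow Stollmann's argument \cite{Stollmann}. Pass from $F(\omega)-\eta'$ to $F(\omega)+\eta'$ by raising one diagonal entry at a time. At some step the number of eigenvalues above $\omega$ must increase. As a function of one diagonal entry this number jumps at most once, by interlacing. The step at $u$ thus changes it only if $\Phi_u$ lies in an interval of length $2\eta'$ determined by the other entries. There are at most $2n_*$ hubs, so Eq.~\eqref{e:anti} gives
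\[
\Pb\big(\mathrm{dist}(\omega,\mathrm{spec}\,L_\cC)\le\eta\big)\le N^{-6+o(1)}.
\]
By independence, we may take $\omega$ to be an eigenvalue of another cluster. There are at most $N^2$ choices of $\cC$ and $\omega$. Hence, with probability $1-O(N^{-2})$, \emph{no two clusters have eigenvalues above $3\alpha\ell$ that lie within $\eta$ of each other.}

\medskip\noindent\emph{Step 5: the eigenvectors.} By (A) and Lemma~1 with $\Lambda=C\ell$, we also have $\|K\|\le C\sqrt\ell$ with probability $1-O(N^{-2})$. Let $L\bm x=\lambda\bm x$ with $\|\bm x\|=1$ and $\lambda\ge4\alpha\ell$. Then
\begin{equation}\label{e:eig}
(k_u-\lambda)x_u=(K\bm x)_u .
\end{equation}
Let $w_j$ be the weight of $\bm x$ on the nodes at distance at least $j$ from all hubs. For $j\geq1$, Eq.~\eqref{e:eig} gives $w_j\le\|K\|^2w_{j-1}/(3\alpha\ell)^2$. Hence $w_j\le(C/\ell)^j$.

The outside neighbors of $V_\cC$ are at distance at least $R$ from all hubs. Therefore
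\[
\|(L_\cC-\lambda)\,\bm x|_{V_\cC}\|\le\|K\|\sqrt{w_R}\le N^{-10\nu+o(1)}.
\]
By Step~4, every cluster but at most one has its spectrum at distance at least $\eta/2$ from $\lambda$. For each such cluster, $\|\bm x|_{V_\cC}\|\le N^{-5\nu+o(1)}$. The weight outside all the sets $V_\cC$ is at most $w_R$. Since $\nu\ge48$, a single set $V_\cC$ carries all the weight except at most $N^{-100}$. Its nodes are farther than $R$ from the hubs of other clusters. This proves Eq.~\eqref{e:decay}, with $S$ the set of hubs of $\cC$.

Put $n=\lfloor1/\alpha\rfloor$, and choose $0<\delta<\min\{\epsilon/3,\alpha/2\}$ with $(n+1)(\alpha-\delta)>1$. Call a node large if $k_u\ge4(\alpha-\delta)\ell$. By Eq.~\eqref{e:eig}, $\sum_u(k_u-\lambda)^2x_u^2\le C\ell$, so the nodes that are not large carry weight at most $C/\ell$. By Eq.~\eqref{e:hubs}, with probability tending to one no set $V_\cC$ contains more than $n$ large nodes. This completes (ii).

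If $V_\cC$ contains only one large node, then $Y\ge1-C/\ell$. This is always the case when $\alpha>1/2$. Otherwise $\bm x$ has weight at least $1/2$ on the set of large nodes that have another large node within block distance $2n_*R$. By Eq.~\eqref{e:hubs} and Markov's inequality, with probability tending to one this set has at most $N^{1-2\alpha+\epsilon}/2$ elements. The number of orthonormal vectors with weight at least $1/2$ on a set is at most twice its size, which proves (iii).

For (i), Weyl's inequality shows that the ordered eigenvalues and ordered degrees differ by at most $C\sqrt\ell$. Eq.~\eqref{e:hubs} for single nodes and Markov's inequality give the upper bound. For the lower bound, mark one end of each triple at random. The numbers of marks at different nodes are independent Poisson variables with mean $a/3$. Each exceeds $\alpha\ell+C\sqrt\ell$ with probability $N^{-\alpha+o(1)}$, and binomial concentration finishes the proof. \hfill$\square$

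\medskip
Result~3 also holds in the original model of Ref.~\cite{MJ}. Each exceptional event above either has probability $O(N^{-2})$ or is monotone in the set of links. Conditioning on exactly $M^p$ pairs and $M^h$ triples multiplies the former probabilities by at most $CN$. It multiplies the latter by at most $C$, because a Poisson variable lies on either side of its mean with probability bounded below. Forbidding repeated links is a further conditioning on an event of probability bounded below.

\section{Conclusion}\label{s:concl}

We have determined how pair-wise and higher-order links share the tail eigenvectors of a small-world hypergraph Laplacian. The weight of these eigenvectors lies on nodes whose mean numbers of pairs and triples are rescaled by $t$ and $t^4$, respectively. The boundary between the two kinds of dominance is $\gamma=\frac32(1+t+t^2+t^3)$. This confirms the observation of Ref.~\cite{MJ} that triples govern the largest eigenvalues at fixed $\gamma$, and shows that they keep doing so up to $\gamma$ of order $(\log N/\log\log N)^{3/4}$. It also shows that, in large systems, pair-wise links leave a growing imprint on these eigenvectors even for $\gamma\le1$. At fixed densities we proved that the top $N^{1-\alpha+o(1)}$ eigenvectors are localized for every $\alpha\in(0,1)$, almost all of them with inverse participation ratio tending to one.

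Result~1 describes the nodes that carry the weight, but it does not bound their number. We have not proved localization on a few nodes at energies that stay fixed as $N$ grows, or in the lower tail. The center of the spectrum, where $I$ is bounded, is also outside our results. These questions, and the extension to hyperedges of many sizes, are natural next steps.

\end{document}
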